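\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{intromain}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\epair}{(\emptyset;\emptyset)}
\DeclareMathOperator{\sgn}{sgn}

\title{Circular Planar Electrical Networks:\\
A Short Proof of the Electrical Positroid Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alman-Lian-Tran proved that a set of circular pairs indexes the positive circular minors of some response matrix exactly when it satisfies their axioms for an electrical positroid. We give a short proof of this theorem. Given an electrical positroid, we fill in a symmetric matrix one entry at a time, from the longest chords of the circle to the shortest. At each step one greedily chosen minor controls the signs of all the minors which have just become defined. The same argument gives a test with $\binom{n}{2}$ circular minors for membership in any cell of the space of $n\times n$ response matrices.
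\end{abstract}

\tableofcontents

\section{Introduction}

The theory of circular planar electrical networks was developed by Curtis-Ingerman-Morrow \cite{CIM} and Colin de Verdi\`ere-Gitler-Vertigan \cite{CGV}. One of its basic results is that the \textit{response matrices} of these networks are the symmetric matrices with zero row sums and non-negative \textit{circular minors}. Alman-Lian-Tran \cite{ALT} asked which patterns of positive and zero circular minors occur, in analogy with Postnikov's positroids \cite{Pos}. They wrote down a list of axioms, mostly read off from the Grassmann-Pl\"ucker relations, called the sets satisfying them \textit{electrical positroids}, and proved the following.

\begin{intromain}
Let $S$ be a set of circular pairs. There is a response matrix whose positive circular minors are precisely those indexed by $S$ if and only if $S$ is an electrical positroid.
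\end{intromain}

The difficulty is to realize a given electrical positroid. The proof in \cite{ALT}, which is the only earlier one we know, takes a maximal counterexample, enlarges it to a set realized by a graph with a boundary edge or a boundary spike, and then removes the edge or spike. Showing that this recovers the original set takes a long series of lemmas and case checks, once for edges and once more for spikes, together with the theory of critical and medial graphs.

We construct the matrix directly. Regard its off-diagonal entries as chords of the circle, and choose them in order of decreasing length. With this order, the entry being chosen lies in a diagonal corner of every circular minor that it completes. We single out one of these minors and solve a linear equation to give it the required sign. The Grassmann-Pl\"ucker relations then force the required signs on the others. Graphs enter only through the description of response matrices in Theorem \ref{cim}, which is also the starting point of \cite{ALT}. No result proved in \cite{ALT} is used, and we do not discuss the separate part of that paper on Laurent phenomenon algebras.

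Two ingredients have clear precedents. The idea that one greedily built circular pair can govern all the others through a given boundary edge appears in \cite{ALT}, as the ``primary circular pair.'' We use a simpler greedy rule, and apply it to every chord. Attaching to each entry one minor with that entry in its corner is the method of the Gasca-Pe\~na test for total positivity (see \cite{FZ}). Launois-Lenagan \cite{LL} extended that test to all cells of totally nonnegative matrices by means of Cauchon's lacunary sequences, and our distinguished minors are circular relatives of theirs. We also mention that the analogous realizability theorem for the Grassmannian is due to Ardila-Rinc\'on-Williams \cite{ARW}, with a second proof by Speyer-Williams \cite{SW}. Our argument does not depend on these results.

In \S\ref{prelim} we fix notation and quote what we need from \cite{CIM}. In \S\ref{positroids} we state the axioms and prove Theorem \ref{main}. In \S\ref{tests} we record the positivity tests which come out of the proof.

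\section{Preliminaries: Response Matrices and Circular Minors}\label{prelim}

A \textbf{circular planar electrical network} is a finite graph drawn in a disk without crossings, with a positive conductance on each edge, and with \textbf{boundary vertices} $1,\ldots,n$ placed clockwise on the boundary circle. Its \textbf{response matrix} is the $n\times n$ matrix taking boundary voltages to boundary currents. As in \cite{ALT}, the sign is chosen to make the off-diagonal entries non-negative; this is the negative of the matrix in \cite{CIM}.

\begin{defn}
A \textbf{circular pair} of size $k\ge0$ is a pair of sequences $(P;Q)=(p_1,\ldots,p_k;q_1,\ldots,q_k)$ such that $p_1,\ldots,p_k,q_k,\ldots,q_1$ are distinct boundary vertices in clockwise order. It is identified with $(q_k,\ldots,q_1;p_k,\ldots,p_1)$. We call the $p_i$ its \textbf{rows} and the $q_j$ its \textbf{columns}. For a real symmetric matrix $M$, the corresponding \textbf{circular minor} is
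\[
[P;Q]=\det(M_{p_iq_j})_{1\le i,j\le k},\qquad [\emptyset;\emptyset]=1.
\]
\end{defn}

Since $M$ is symmetric, the identification does not affect the minor. No circular minor involves a diagonal entry of $M$.

\begin{theorem}[{\cite[Theorem 4 and \S4]{CIM}}]\label{cim}\
\begin{enumerate}
\item[(a)] A real matrix is a response matrix if and only if it is symmetric, its rows sum to zero, and all of its circular minors are non-negative.
\item[(b)] For the response matrix of a network, $[P;Q]>0$ if and only if the network contains vertex-disjoint paths from $p_i$ to $q_i$, for $1\le i\le k$, which pass through no other boundary vertices.
\end{enumerate}
\end{theorem}

\section{Electrical Positroids}\label{positroids}

\subsection{The Grassmann-Pl\"ucker Relations and the Axioms}

Write $P-a$ for the sequence $P$ with $a$ removed. We use two classical determinantal identities. First, let $(P;Q)$ be a circular pair, let $a$ precede $b$ in $P$, and let $c$ precede $d$ in $Q$. Then
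\begin{equation}\label{P1}
\begin{split}
[P-a;Q-c]\,[P-b;Q-d]={}&[P-a;Q-d]\,[P-b;Q-c]\\
&+[P-a-b;Q-c-d]\,[P;Q].
\end{split}
\end{equation}
Second, let $P=(p_1,\ldots,p_{k+1})$ and $Q=(q_1,\ldots,q_k)$, where $p_1,\ldots,p_{k+1},q_k,\ldots,q_1$ are distinct and in clockwise order. Let $a,b,c$ occur in this order in $P$, and let $d\in Q$. Then
\begin{equation}\label{P2}
\begin{split}
[P-b;Q]\,[P-a-c;Q-d]={}&[P-a;Q]\,[P-b-c;Q-d]\\
&+[P-c;Q]\,[P-a-b;Q-d].
\end{split}
\end{equation}
Here (\ref{P1}) is Jacobi's formula for a $2\times2$ minor of the adjugate matrix, and (\ref{P2}) follows from it on appending a last column equal to the unit vector in row $c$. Because of the identification of circular pairs, the instances of (\ref{P2}) include those with the roles of rows and columns exchanged. We refer to each instance of (\ref{P1}) or (\ref{P2}) as a \textbf{relation}.

\begin{defn}[\cite{ALT}]\label{axioms}
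A set $S$ of circular pairs is an \textbf{electrical positroid} if the following hold.
\begin{enumerate}
\item (\textbf{Relation axioms}) For every relation $[A][B]=[C][D]+[E][F]$,
\[
A,B\in S\quad\Longleftrightarrow\quad C,D\in S\ \text{ or }\ E,F\in S.
\]
\item (\textbf{Subset axiom}) If $(P;Q)\in S$, then $(P-p_i;Q-q_i)\in S$ for every $i$.
\item $\epair\in S$.
\end{enumerate}
\end{defn}

\begin{rmk}
In \cite{ALT} the relation axioms are written as six implications, 1(a)--(c) for (\ref{P1}) and 2(a)--(c) for (\ref{P2}). In the arXiv version, the hypothesis of 2(c) has $(P-a-c;Q-d)$ where (\ref{P2}) calls for $(P-a-b;Q-d)$. This is a misprint. Read literally, that axiom fails for the network on five vertices with edges $\{1,5\}$ and $\{2,4\}$, taking $P=(1,2,3)$, $Q=(5,4)$ and $d=5$.
\end{rmk}

\begin{theorem}\label{main}
Let $S$ be a set of circular pairs. There is a response matrix whose positive circular minors are precisely those indexed by $S$ if and only if $S$ is an electrical positroid.
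\end{theorem}

One direction is immediate. For a response matrix, every term of a relation is non-negative, which gives the relation axioms. The subset axiom follows from Theorem \ref{cim}(b) by discarding a path, and the empty minor is $1$.

\subsection{Proof of Theorem \ref{main}}

For the other direction, fix an electrical positroid $S$, with indicator function $\chi$. Given a real symmetric matrix $M$, call a circular pair $\alpha$ \textbf{correct} if $\sgn[\alpha]=\chi(\alpha)$. Thus $[\alpha]$ should be positive if $\alpha\in S$, and zero otherwise. The empty pair is always correct. We want a matrix for which every pair is correct.

\begin{lemma}\label{propagate}
Let $[A][B]=[C][D]+[E][F]$ be a relation.
\begin{enumerate}
\item[(a)] If $B,C,D,E,F$ are correct and $B\in S$, then $A$ is correct.
\item[(b)] If $A,B,C,D,E$ are correct, $E\in S$, and $C,D$ are not both in $S$, then $F$ is correct.
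\end{enumerate}
\end{lemma}

\begin{proof}
The relation axioms say that $\chi(A)\chi(B)=\max\{\chi(C)\chi(D),\chi(E)\chi(F)\}$. In (a), both $\sgn[A]$ and $\chi(A)$ equal this maximum. In (b), $[C][D]=0$, and both $\sgn[F]$ and $\chi(F)$ equal $\chi(A)\chi(B)$.
\end{proof}

A \textbf{chord} is a set of two boundary vertices, and its \textbf{length} is the number of steps in a shortest arc joining them. Fix a total order $\preceq$ on the chords in which longer chords come before shorter ones. A circular pair $(P;Q)$ \textbf{uses} the chords $\{p,q\}$ with $p\in P$ and $q\in Q$.

We now study a single chord $e$, of length $\ell$. Call a circular pair \textbf{old} if it uses only chords before $e$, and \textbf{new} if $e$ is the last chord it uses. Rotate the labels so that $e=\{1,m\}$, where $m=n-\ell+1$.

\begin{lemma}\label{shape}\
\begin{enumerate}
\item[(a)] Every new pair can be written as
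\begin{equation}\label{form}
\alpha=(p_0,\ldots,p_k;q_0,\ldots,q_k),\qquad 1=p_0<\cdots<p_k<q_k<\cdots<q_0=m.
\end{equation}
\item[(b)] If $\{p,q\}\preceq e$ and $1\le p'\le p<q\le q'\le m$, then $\{p',q'\}\preceq e$. In particular, a pair of the form (\ref{form}) is new as soon as $\{p_k,q_k\}\preceq e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write the pair with $1$ as a row and $m$ as a column. If it contained a vertex $v>m$, it would use $\{v,m\}$ or $\{1,v\}$, and both are shorter than $e$. So all of its vertices lie between $1$ and $m$, and clockwise order gives (\ref{form}).

(b) We may assume that $\{p',q'\}$ is neither $\{p,q\}$ nor $e$. Then its two arcs have $q'-p'>q-p\ge\ell$ and $n-(q'-p')>n-(m-1)=\ell$ steps, so it is longer than $e$.
\end{proof}

For a new pair $\alpha$ as in (\ref{form}) and $0\le s\le k$, the \textbf{prefix} $\alpha_s=(p_0,\ldots,p_s;q_0,\ldots,q_s)$ is again new. The pairs
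\[
\alpha^\circ=(p_1,\ldots,p_k;q_1,\ldots,q_k),\quad
\alpha^L=(p_1,\ldots,p_k;q_0,\ldots,q_{k-1}),\quad
\alpha^U=(p_0,\ldots,p_{k-1};q_1,\ldots,q_k)
\]
are old; all three are empty when $k=0$. We write $\alpha_s^\circ$ for $(\alpha_s)^\circ$, and similarly for $L$ and $U$. When $k\ge1$, we call $\alpha$ an \textbf{extension} of $\alpha_{k-1}$, and (\ref{P1}) for the first and last rows and columns of $\alpha$ reads
\begin{equation}\label{corner}
[\alpha_{k-1}]\,[\alpha^\circ]=[\alpha^L]\,[\alpha^U]+[\alpha_{k-1}^\circ]\,[\alpha].
\end{equation}

\begin{defn}
A new pair $\alpha$ is \textbf{linked} if $\alpha^L,\alpha^U\in S$.
\end{defn}

By the subset axiom, prefixes of linked pairs are linked. Also, \emph{if $\alpha$ is linked, then $\alpha^\circ\in S$}: this is clear for $k=0$, and is the relation axiom for (\ref{corner}) otherwise.

We now construct the distinguished pair. Start with the linked pair $\mu_0=(1;m)$. If $\mu_{s-1}$ has any linked extensions, let $u_s$ be the smallest of their last rows and $v_s$ the largest of their last columns, and form $\mu_s$ by appending the row $u_s$ and the column $v_s$ to $\mu_{s-1}$. By Lemma \ref{shape}(b), $\mu_s$ is new. It is also linked, because for an extension $\beta$ of $\mu_{s-1}$, the pair $\beta^L$ depends only on the appended row, and $\beta^U$ only on the appended column. The process stops at a linked pair $\mu=\mu_r$ with no linked extension. Note that $\mu$ is defined without reference to a matrix.

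\begin{lemma}\label{exchange}
Let $\alpha$ be a linked pair which is not a prefix of $\mu$. Then for some $s\ge1$ we may replace $p_s$ by a vertex strictly between $p_{s-1}$ and $p_s$, or $q_s$ by a vertex strictly between $q_s$ and $q_{s-1}$, to obtain a new pair $\gamma$ with $\gamma^\circ\in S$.
\end{lemma}

\begin{proof}
Let $s\ge1$ be least such that $\alpha_s$ is not a prefix of $\mu$. Then $\alpha_s$ is a linked extension of $\mu_{s-1}$. Hence $s\le r$, and we have $u_s\le p_s$ and $v_s\ge q_s$, with at least one inequality strict. Suppose that $u_s<p_s$; the other case is the same with rows and columns exchanged. Obtain $\gamma$ from $\alpha$ by replacing $p_s$ with $u_s$. It is new by Lemma \ref{shape}(b).

We show that $\gamma_t^\circ\in S$ for $s\le t\le k$, by induction on $t$. Since $\gamma_s^L=\mu_s^L$ and $\gamma_s^U=\alpha_s^U$, the pair $\gamma_s$ is linked, so $\gamma_s^\circ\in S$. For $t>s$, take (\ref{P2}) with the rows and columns of $\alpha_t^\circ$, the extra row $u_s$, and $(a,b,c,d)=(u_s,p_s,p_t,q_t)$. It has the form
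\[
[\gamma_t^\circ]\,[B]=[\alpha_t^\circ]\,[\gamma_{t-1}^\circ]+[E]\,[F].
\]
Here $\alpha_t^\circ\in S$ because $\alpha_t$ is linked, and $\gamma_{t-1}^\circ\in S$ by induction. The relation axiom gives $\gamma_t^\circ\in S$.
\end{proof}

\begin{proposition}\label{step}
Let $M$ be a real symmetric matrix for which all old pairs are correct. If $\mu$ is correct, then all new pairs are correct.
\end{proposition}

\begin{proof}
First, every prefix of $\mu$ is correct. Indeed, if $\mu_s$ is correct and $s\ge1$, then so is $\mu_{s-1}$, by Lemma \ref{propagate}(a) applied to (\ref{corner}) for $\mu_s$: the other four pairs in that relation are old, and $\mu_s^\circ\in S$.

Now let $\alpha=(P;Q)$ be any other new pair, written as in (\ref{form}); thus $k\ge1$. We use induction on the \textbf{weight} $\sum_{i}(p_i+m-q_i)$ of $\alpha$.

\begin{itemize}
\item \emph{Suppose that $\alpha^\circ\notin S$.} Then $\alpha\notin S$ by the subset axiom, and we must show that $[\alpha]=0$. Assume not. The cofactor $[\alpha^\circ]$ of the corner entry vanishes. So expanding along the first row and along the first column gives $d\ne q_0$ and $b\ne p_0$ such that $[P-p_0;Q-d]$ and $[P-b;Q-q_0]$ are nonzero. These two pairs are old, so they lie in $S$. The relation axiom for (\ref{P1}), with $a=p_0$ and $c=q_0$, now gives $\alpha^\circ\in S$, a contradiction.

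\item \emph{Suppose that $\alpha^\circ\in S$ and $\alpha$ is not linked.} In (\ref{corner}), the pair $\alpha_{k-1}$ has smaller weight than $\alpha$, and the remaining pairs other than $\alpha$ are old. By the subset axiom, $\alpha_{k-1}^\circ\in S$. So $\alpha$ is correct by Lemma \ref{propagate}(b).

\item \emph{Suppose that $\alpha$ is linked.} Take $\gamma$ from Lemma \ref{exchange}; it has smaller weight than $\alpha$, so it is correct. Say that $\gamma$ replaces the row $p_s$ by $u$, the case of a column being symmetric. Let $R$ be $P$ with $u$ inserted. Then (\ref{P2}) for $R$ and $Q$, with $(a,b,c,d)=(p_0,u,p_s,q_0)$, reads
\[
[\alpha]\,[\gamma^\circ]=[R-p_0;Q]\,[P-p_s;Q-q_0]+[\gamma]\,[\alpha^\circ].
\]
The four pairs other than $\alpha$ and $\gamma$ use only chords used by $\alpha$ or $\gamma$, and each omits $1$ or $m$, so they are old. Since $\gamma^\circ\in S$, Lemma \ref{propagate}(a) shows that $\alpha$ is correct.\qedhere
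\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\mu(e)$ for the pair $\mu$ attached to a chord $e=\{i,j\}$, and $M_e$ for the entry $M_{ij}=M_{ji}$. We choose these entries in the order $\preceq$, keeping correct every pair which uses only chords already treated. On reaching $e$, all old pairs are correct. As $M_e$ is the upper left entry of the minor $[\mu(e)]$,
\begin{equation}\label{linear}
[\mu(e)]=[\mu(e)^\circ]\,M_e+(\text{a polynomial in earlier entries}).
\end{equation}
The pair $\mu(e)^\circ$ is old and lies in $S$, so $[\mu(e)^\circ]>0$. We may therefore choose $M_e$ so that $[\mu(e)]=\chi(\mu(e))$. By Proposition \ref{step}, all new pairs are then correct, whatever the later entries may be.

After the last chord, every circular pair is correct. Choose the diagonal entries to make the row sums zero. By Theorem \ref{cim}(a), $M$ is a response matrix, and its positive circular minors are precisely those indexed by $S$.
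\end{proof}

\section{Positivity Tests}\label{tests}

For an electrical positroid $S$, let $\Omega(S)$ be the set of response matrices which realize it. The $\binom{n}{2}$ pairs $\mu(e)$ depend only on $S$ and $\preceq$. They are distinct, because $e$ is the last chord used by $\mu(e)$.

\begin{corollary}\label{test}
A real symmetric matrix with zero row sums lies in $\Omega(S)$ if and only if $[\mu(e)]>0$ whenever $\mu(e)\in S$ and $[\mu(e)]=0$ whenever $\mu(e)\notin S$. Moreover, if $d$ of the pairs $\mu(e)$ lie in $S$, then their minors define a homeomorphism $\Omega(S)\to\mathbb{R}_{>0}^{d}$ with rational inverse.
\end{corollary}

\begin{proof}
The first claim follows from Proposition \ref{step}, by induction along $\preceq$, and Theorem \ref{cim}(a). For the second, prescribe any positive values for the $d$ minors, and zero for the other $[\mu(e)]$. Then (\ref{linear}) determines the entries $M_e$ one after another, as rational functions of these values whose denominators $[\mu(e)^\circ]$ are positive.
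\end{proof}

When $S$ consists of all circular pairs, tests of this size were found by Kenyon-Wilson \cite{KW} and studied further in \cite{ALT}. Parametrizations and tests by minors for the other cells are asked for in \cite[\S1]{KW} and \cite[\S6]{BGK}, and some cases are treated by Jain \cite{Jain}. Corollary \ref{test} provides one for every cell.

\end{document}
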